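\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0pt}{1.5ex}{-0.5em}{\normalfont\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{\mathit{ext}^\Gamma}
\newcommand{\res}{\mathit{res}^\Gamma}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Scattering theory for geometrically finite groups\\ by means of a transfer operator}
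\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

\subsubsection{}
Let $X$ be a symmetric space of negative curvature and $\Gamma$ a geometrically finite group of isometries. The Eisenstein series of $\Gamma\backslash X$ converge only when the spectral parameter lies in a half-plane. Bunke and Olbrich \cite{BO} continued them, together with the scattering matrix, to the whole plane. They allow all homogeneous bundles, non-unitary twists, and rational or irrational cusps of any rank. We give a short proof of their theorem, with the same function spaces. It also covers the Cayley hyperbolic plane, which they had to exclude.

\subsubsection{}
Cusps of non-maximal rank were treated in dimension three by Froese, Hislop and Perry \cite{FHP}. Guillarmou and Mazzeo \cite{GM} later continued the resolvent, the Eisenstein series and the scattering operator for functions on all geometrically finite real hyperbolic manifolds. They use a spectral decomposition of the cusps and a parametrix. For arithmetic quotients of finite volume there is the soft proof of Bernstein and Lapid \cite{BL}. For general bundles and spaces we know of no proof other than \cite{BO}, which extends the convex cocompact theory of \cite{BO0}. It inverts the scattering matrix after embedding $X$ in a larger space, uses a separate vanishing theorem for invariant distributions, and reaches the whole plane by tensoring with representations of the isometry group.

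\subsubsection{}
Our proof needs none of these steps. The basic object is the push-down $\pi^\Gamma_*$, which sums the $\Gamma$-translates of a section over $\partial X$. Cut a section into pieces, and move each piece near the limit set by elements of $\Gamma$ which expand it. The sum does not change. This gives an identity
$$\pi^\Gamma_*=\cM+\pi^\Gamma_*\circ\cL ,$$
in which $\cM$ and $\cL$ involve only finite sums and sums over cusp groups. Expansion makes $1-\cL$ a Fredholm operator on $C^k$ for large $k$. Hence $\cM(1-\cL)^{-1}$ is the desired continuation.

Two facts about a single cusp remain to be proved. First, the sum over a cusp group differs from an integral by a rapidly decreasing term. We deduce this from the nilpotence of one operator on jets (Lemma \ref{euler}), where \cite{BO} uses two rounds of Poisson summation. Second, invariant distributions generically factor through the push-down. We deduce this from the pseudolocality of the Knapp--Stein operator (Lemma \ref{key}), where \cite{BO} uses Verma modules and Laplace asymptotics.

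\subsubsection{}
Several ingredients are borrowed. The expansion near conical limit points goes back to Sullivan \cite{S}, and the estimate on $C^k$ is of the type used by Ruelle \cite{R}. Lalley \cite{La} studied orbit sums through renewal equations. Continuing a parabolic branch by Taylor expansion is Mayer's method \cite{M}; see \cite{FP} for twisted Fuchsian groups. From \cite{BO} come the function spaces, the Mellin argument of Lemma \ref{mellin}, the formulas for the restriction map, and the idea of applying the Knapp--Stein operator to invariant jets. No result of \cite{BO} is assumed. Apart from standard functional analysis, the results we quote are those stated in \ref{aus}, \ref{bow} and \ref{knapp}.

\subsection{Geometrically finite groups}

\subsubsection{}
Let $G$ be a connected simple linear Lie group of real rank one, $X=G/K$, $o=eK$, and $\bar X=X\cup\partial X$. Let $P=MAN$ be a parabolic subgroup with fixed point $\infty_P\in\partial X$. The short root identifies $A$ with $\R_+$ and $\mathfrak a^*_\C$ with $\C$, so that $2\rho\in\Z$. Write $x^a=axa^{-1}$, and let $w$ represent the non-trivial element of the Weyl group.

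We identify $N$ with $\partial X\setminus\{\infty_P\}$ by $x\mapsto xw\infty_P$. The opposite group $\bar N$ parametrizes the complement of $0_P=w\infty_P$. Equip $N$ with a Carnot--Carath\'eodory distance invariant under the action $x\mapsto h.x$ of $NM$. Let $|x|$ be the distance from $1$, so that $|x^a|=a|x|$. Put $|h|=|h.1|$ and $\jb{\cdot}=1+|\cdot|$.

\subsubsection{}\label{aus}
Let $\Gamma\subset G$ be discrete and torsion-free, with limit set $\Lambda$, and put $\Omega=\partial X\setminus\Lambda$. Suppose that a parabolic element of $\Gamma$ fixes $\infty_P$, and put $U=U_P=\Gamma\cap P$. By Auslander's theorem \cite{Au,AX}, for a suitable decomposition $P=MAN$ there are a connected subgroup $N_V\subset N$ and a compact subgroup $M_U\subset M$ normalizing it, such that $U$ is a cocompact lattice in
$$H=N_VM_U$$
with dense image in $M_U$.

The cusp is \emph{regular} if one can also arrange that $A$ normalizes $N_V$. It has \emph{full rank} if $N_V=N$, and \emph{smaller rank} otherwise. Let $d(x)$ be the distance from $x\in N$ to $N_V$. For a regular cusp let $2\rho^U$ be the trace of $\mathfrak a$ on $\mathfrak n/\mathfrak n_V$.

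\subsubsection{}\label{bow}
We assume that $\Gamma$ is \emph{geometrically finite}: the space $\Gamma\backslash(X\cup\Omega)$ has finitely many ends, and each is the end of some $U_P\backslash(\bar X\setminus\{\infty_P\})$. As in \cite{BO}, we assume that all cusps are regular. Let $\cP$ be a set of representatives of the cusps. It is finite, and the following holds \cite{Bow}.
\begin{itemize}
\item[(G1)] Each $x\in\Lambda$ either lies in the orbit of some $\infty_P$, $P\in\cP$, or is conical. The latter means that, for some $g_n\in\Gamma$, the sequences $g_nx$ and $g_no$ converge to distinct points of $\partial X$.
\item[(G2)] For some $c_0\ge1$ the sets $\Omega^P=\{x\in N: d(x)>c_0\}$ lie in $\Omega$. The quotients $U_P\backslash\Omega^P$ embed disjointly in $\Gamma\backslash\Omega$ as neighbourhoods of its ends, with compact complement. (For full rank $\Omega^P$ is empty.)
\item[(G3)] The orbit $\Gamma o$ misses a horoball at each $\infty_P$.
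\end{itemize}

\subsection{Twists, bundles and exponents}

\subsubsection{}
Let $\sigma$ be a finite-dimensional unitary representation of $M$. The sections of $V(\sigma_\lambda)$ are the functions $f:G\to V_\sigma$ with $f(gman)=a^{\lambda-\rho}\sigma(m)^{-1}f(g)$. The $K$-invariant density on $\partial X$ identifies these bundles for all $\lambda$.

A \emph{twist} is a finite-dimensional representation $\vp$ of $\Gamma$. We assume that it is \emph{admissible}: for each $P\in\cP$ its restriction to $U$ extends continuously to $AH$, with $A$ acting semisimply with integral weights. Multiplying the extension by a character of $A$ only renumbers the spaces defined below, so we take the weights to be non-negative. Put
$$V(\sigma_\lambda,\vp)=V(\sigma_\lambda)\otimes V_\vp,\qquad W=V_\sigma\otimes V_\vp,\qquad \cE=\cE(\lambda)=C^\infty(\partial X,V(\sigma_\lambda,\vp)).$$
The actions of $\Gamma$ and $AH$ on sections are denoted by $\pi$. We write $C^j$ for the $C^j$-sections over $\partial X$, with norm $\|f\|_j=\sum_{i\le j}\sup|\nabla^if|$.

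\subsubsection{}
Write $g\in Ka_gK$ with $a_g\ge1$. The exponents are
$$\delta_\Gamma=\inf\Big\{s:\sum_{g\in\Gamma}a_g^{-s-\rho}<\infty\Big\}\le\rho,\qquad
\delta_\vp=\inf\Big\{s:\sup_{g\in\Gamma}a_g^{-s}\|\vp(g)\|<\infty\Big\}.$$
We have $\delta_\vp<\infty$. Indeed, $AH$ acts properly and cocompactly on $\bar X\setminus(N_V\cup\{\infty_P\})$, so the trivial bundle with fibre $V_\vp$ over this set has an equivariant Hermitian metric. Glue these metrics to a $\Gamma$-equivariant one over $X\cup\Omega$. By cocompactness its logarithmic derivative is bounded on $X$, and we integrate this bound from $o$ to $go$.

\subsubsection{}\label{knapp}
Each irreducible representation of $M$ is either Weyl-invariant or a summand of some $\sigma'\oplus(\sigma')^w$. All constructions are additive, so we assume that $\sigma$ is of one of these two kinds. We use the following facts about $G$ alone; see \cite{KS} and \cite[Secs.~4 and 5]{BO0}.

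The normalized Knapp--Stein operators
$$J_\lambda:C^{\pm\infty}(\partial X,V(\sigma_\lambda))\to C^{\pm\infty}(\partial X,V(\sigma_{-\lambda}))$$
form a meromorphic $G$-equivariant family with $J_{-\lambda}J_\lambda=\id$. Off the diagonal their kernels form a meromorphic family of smooth sections. In particular, $J_\lambda$ is pseudolocal. The transposed family has the same properties.

For a finite-dimensional representation $\gamma$ of $K$ and $T\in\operatorname{Hom}_M(V_\sigma,V_\gamma)$, the Poisson transforms $P^T_\lambda:C^{-\infty}(\partial X,V(\sigma_\lambda))\to C^\infty(X,V(\gamma))$ form a holomorphic $G$-equivariant family. With the $c$-functions of \cite{BO0},
\begin{equation}\label{poisson}
P^T_\lambda\circ J_{-\lambda}=P^{T(\lambda)}_{-\lambda},\qquad T(\lambda)=\Big(\frac{c_\gamma(\lambda)}{c_\sigma(\lambda)}T\Big)^w .
\end{equation}
We tensor all these operators with the identity of $V_\vp$.

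\subsection{The main results}

\subsubsection{}
The space $B_\Gamma(\sigma_\lambda,\vp)$ is defined in Subsection \ref{global}. An element consists of a smooth section over $\Gamma\backslash\Omega$ with asymptotic expansions at the cusps of smaller rank, and a vector in a finite-dimensional space $R_{U_P}$ for each cusp of full rank. The dual space $R_{U_P}^*$ consists of $U_P$-invariant distributions supported at $\infty_P$. The components of the \emph{push-down} of $f\in\cE$ are
\begin{equation}\label{push}
\sum_{g\in\Gamma}(\pi(g)f)|_\Omega\qquad\text{and}\qquad R_{U_P}^*\ni\phi\mapsto\sum_{g\in U_P\backslash\Gamma}\phi(\pi(g)f).
\end{equation}
Put $D_\Gamma(\sigma_\lambda,\vp)=B_\Gamma(\tilde\sigma_{-\lambda},\tilde\vp)'$, where a tilde denotes the dual representation. The \emph{extension} $\ext$ is the transpose of the push-down.

\begin{theorem}\label{A}
The series \eqref{push} converge for $\Ree\lambda<-\delta_\Gamma-\delta_\vp$ and define there a holomorphic family
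$$\pi^\Gamma_*:C^\infty(\partial X,V(\sigma_\lambda,\vp))\to B_\Gamma(\sigma_\lambda,\vp).$$
It continues meromorphically to $\C$ with finite-dimensional singularities. Consequently
$$\ext:D_\Gamma(\sigma_\lambda,\vp)\to C^{-\infty}(\partial X,V(\sigma_\lambda,\vp))$$
is meromorphic on $\C$, with finite-dimensional singularities and $\Gamma$-invariant values.
\end{theorem}

\subsubsection{}
We say that a statement holds for \emph{generic} $\lambda$ if it holds outside a countable set.

\begin{theorem}\label{B}
For generic $\lambda$ the extension is a bijection onto the space of $\Gamma$-invariant distributions. On distributions of bounded order its inverse $\res$ is, locally in $\lambda$, the restriction of a meromorphic family of continuous maps.
\end{theorem}

\begin{theorem}\label{C}
The scattering matrix
$$S^\Gamma_\lambda=\res\circ J_\lambda\circ\ext:D_\Gamma(\sigma_\lambda,\vp)\to D_\Gamma(\sigma_{-\lambda},\vp)$$
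is meromorphic on $\C$. It satisfies $J_\lambda\circ\ext=\ext\circ S^\Gamma_\lambda$ and $S^\Gamma_\lambda\circ S^\Gamma_{-\lambda}=\id$.
\end{theorem}

Composing with the Poisson transform and using \eqref{poisson} gives the main result of \cite{BO}.

\begin{kor}
The Eisenstein series $E(\lambda,\psi,T)=P^T_\lambda(\ext\psi)$ form a meromorphic family on $\C$ of continuous maps
$$D_\Gamma(\sigma_\lambda,\vp)\to C^\infty\big(\Gamma\backslash X,\,\Gamma\backslash(V(\gamma)\otimes V_\vp)\big)$$
with finite-dimensional singularities, and
$$E(\lambda,S^\Gamma_{-\lambda}\psi,T)=E(-\lambda,\psi,T(\lambda)).$$
\end{kor}

\section{Some machinery}

\subsection{Families of spaces}

\subsubsection{}
A \emph{scale} is a decreasing sequence $B_k(\lambda)$ of holomorphic bundles of Fr\'echet spaces over $\C$, with holomorphic inclusions of dense range. Its limit is $B=\bigcap_kB_k$. A single bundle counts as a constant scale.

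A family of maps between scales is \emph{meromorphic} if, for each disc $O\subset\C$ and each $k$, it is induced on $O$ by a meromorphic bundle map $B_{k'}\to\tilde B_k$ for some $k'$. Meromorphic families between the duals are the transposes of these. These are the notions used in \cite{BO}. A singularity is \emph{finite-dimensional} if the Laurent coefficients of negative order have finite rank. This property is preserved by composition.

From now on $\lambda$ varies in a large disc $O$ about $0$. Constants may depend on $O$, and an index is \emph{large} if it is large in terms of $O$ and the indices chosen before it. A locally bounded family that is pointwise holomorphic is holomorphic, by Cauchy's formula. We use this without further mention.

\begin{lem}\label{bundle}
Let $\lambda\mapsto T_\lambda$ be a meromorphic family of linear maps from $\C^m$ to a Fr\'echet space. There are unique holomorphic vector bundles whose fibres are $\operatorname{im}T_\lambda$ and $\ker T_\lambda$ outside a discrete set. As a map onto the image bundle, $T$ is meromorphic and has a meromorphic right inverse.
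\end{lem}

\begin{proof}
Choose basis vectors whose images $v_j(\lambda)$ generically form a basis of the image, and functionals $\ell_i$ with $\det(\ell_i(v_j))\not\equiv0$. Near $\lambda_0$, multiply the $v_j$ by powers of $\lambda-\lambda_0$ to make them holomorphic. If they are dependent at $\lambda_0$, replace one of them by a combination vanishing at $\lambda_0$, divided by $\lambda-\lambda_0$. This lowers the order of the zero of the determinant, so after finitely many steps we have a frame. Cramer's rule gives the last assertion. It also gives meromorphic vectors which generically span the kernel, and the same argument applies to them.
\end{proof}

\subsection{Two estimates}

\subsubsection{}
A section $f$ is represented by the function $f(x):=f(xw)$ on $N$, and by its restriction $\bar f$ to $\bar N$. Without twist,
\begin{equation}\label{dil}
(\pi(a)f)(x)=a^{\lambda-\rho}f(x^{1/a}),\qquad \overline{\pi(a)f}(\bar n)=a^{\rho-\lambda}\bar f(\bar n^{1/a}).
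\end{equation}

\begin{lem}\label{kak}
Let $Y\subset\partial X$ be compact, and let $\Gamma'\subset\Gamma$ be a subset such that $\Gamma'o$ does not accumulate at a point of $Y$. For $g\in\Gamma'$ we have on $Y$
$$\|dg^{-1}\|\le Ca_g^{-1},\qquad |\nabla^j\pi(g)f|\le C_j\,a_g^{\Ree\lambda-\rho}\|\vp(g)\|\,\|f\|_j .$$
\end{lem}

\begin{proof}
Write $g=ka_gk'$ with $k,k'\in K$, and let $P$ be the corresponding standard parabolic subgroup. For large $a_g$ the point $go$ is close to $k\infty_P$. Hence, with finitely many exceptions, the sets $k^{-1}Y$ lie in a fixed compact subset of $N$. Now apply \eqref{dil}.
\end{proof}

\subsubsection{}
The letter $D$ always denotes a left-invariant differential operator on $N$. Let $S^r$ be the Fr\'echet space of smooth $f:N\to W$ such that $\jb x^r|Df(x)|$ is bounded for every $D$. A section \emph{vanishes to order $k$} at a point if its derivatives of order less than $k$ vanish there.

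\begin{lem}\label{flat}
\begin{enumerate}
\item If $f\in C^j$ vanishes to order $k\le j$ at $\infty_P$, and $D$ has order at most $j$, then $|Df(x)|\le C\jb x^{2\Ree\lambda-2\rho-k}\|f\|_j$.
\item For each $j$ and large $r$ we have a continuous inclusion $S^r\subset C^j$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{dil}, the functions $y\mapsto f(y^a)$ and $\bar n\mapsto a^{2(\lambda-\rho)}\bar f(\bar n^a)$ represent the same section. Their $C^j$-norms on corresponding compact annuli are therefore comparable. In exponential coordinates, $y\mapsto y^a$ is linear with eigenvalues among $a,a^2$, and $\bar n\mapsto\bar n^a$ is linear with eigenvalues among $a^{-1},a^{-2}$. Let $a\ge1$.

In case 1, Taylor's formula bounds the $C^j$-norm of $\bar f(\bar n^a)$ on the annulus by $Ca^{-k}\|f\|_j$. For homogeneous $D$, the value $(Df)(y^a)$ is $a^{-\deg D}$ times the $D$-derivative of $y\mapsto f(y^a)$. This gives the estimate.

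In case 2, the comparison bounds the derivatives of $\bar f$ of order at most $j$ on the contracted annulus by $Ca^{4j-r-2(\Ree\lambda-\rho)}$. For large $r$ this tends to zero.
\end{proof}

\section{Pure cusps}

Fix $P\in\cP$, and let $U$ and $H$ be as in \ref{aus}. Normalize Haar measure by $\operatorname{vol}(U\backslash H)=1$.

\subsection{Schwartz spaces}

\subsubsection{}
On functions on $N$, the group $H$ acts independently of $\lambda$:
$$(\pi(h)f)(x)=\tau(h)f(h^{-1}.x),\qquad\tau(vm)=\sigma(w^{-1}mw)\otimes\vp(vm).$$
Since $\vp(v^a)=\vp(a)\vp(v)\vp(a)^{-1}$, the norm $\|\tau(h)\|$ is polynomially bounded in $|h|$. Where they converge, put
$$\Sigma f=\sum_{u\in U}\pi(u)f,\qquad If=\int_H\pi(h)f\,dh .$$

Choose a Borel fundamental domain $\cF\subset N$ for $U$ such that $|x|\le|u.x|$ for all $x\in\cF$ and $u\in U$. Since $U\backslash N_V$ is compact, $d(x)\le|x|\le d(x)+C$ on $\cF$. Let $S^r_U$ be the space of smooth $U$-invariant $b:N\to W$ such that $\jb x^r|Db(x)|$ is bounded on $\cF$ for every $D$.

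Fix a smooth $M$-invariant probability density supported in the unit ball of $N$. Convolve the indicator functions of $\cF$ and of $\{d\le c_0+2\}$ with it on the right, and call the results $\chi^U$ and $\eta=\eta_P$. All $D\chi^U$ are bounded, and the $U$-translates of $\chi^U$ sum to $1$. The function $\eta$ is $H$-invariant, equals $1$ on $\{d\le c_0+1\}$, and has compact support modulo $U$.

\begin{lem}\label{sum}
There is $c$ such that $\Sigma:S^{r+c}\to S^r_U$ and $\chi^U:S_U^{r+c}\to S^r$ are continuous for all $r\ge0$. We have $\Sigma(\chi^Ub)=b$.
\end{lem}

\begin{proof}
For $x\in\cF$ we have $|u^{-1}.x|\ge|x|$, and so $|u|\le2|u^{-1}.x|$. Thus $\jb{u^{-1}.x}^{-r-c}\le C\jb x^{-r}\jb u^{-c}$. For large $c$ the sum $\sum_u\|\tau(u)\|\jb u^{-c}$ is finite, which proves the first claim. A point $x\in\supp\chi^U$ has the form $u.y$ with $y\in\cF$, $|y|\ge|x|-2$ and $|u|\le2|x|$. This proves the second. The last identity is clear.
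\end{proof}

\subsubsection{}
The Schwartz spaces of \cite{BO} have weights depending on $\lambda$. Let $S_{U,k}(\lambda)$ be the completion of the smooth $U$-invariant functions with compact support modulo $U$, with respect to the $C^\infty$-topology and the seminorms
$$\sup_{x\in Y,\ a\ge1}a^{k-2(\Ree\lambda-\rho^U)}\,|\vp(a)^{-1}(Db)(x^a)|,\qquad Y\subset N\setminus N_V\text{ compact}.$$
These spaces form a bundle. It is trivialized by the complex powers of a positive smooth $H$-invariant function that is homogeneous of degree $2$ far from $N_V$. For some $c$ there are holomorphic inclusions
\begin{equation}\label{sandwich}
S_U^{k+c}\subset S_{U,k}(\lambda)\subset S_U^{k-c}.
\end{equation}
Indeed, outside a compact set, $\cF$ lies in a cone $\{x^a:x\in Y,\ a\ge1\}$. Conversely, a point $x^a$ of such a cone equals $u.y$ with $y\in\cF$, $|y|\asymp a$ and $|u|=O(a)$, while $\tau(u)$ and $\vp(a)^{\pm1}$ grow polynomially. Approximation by compactly supported functions is provided by the mollified indicator functions of $\{d\le t\}$.

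All this applies also to the trivial group, with $N_V=\{1\}$ and $\cF=N$.

\subsection{Sums and integrals}

\subsubsection{}
Let $R^n$ be the space of smooth sections over $\bar N$ with $\pi(a)f=a^{\rho-\lambda+n}f$. By \eqref{dil} it is a finite-dimensional space of polynomials on $\bar N$, independent of $\lambda$. On $N\setminus\{1\}$ its elements satisfy
\begin{equation}\label{hom}
f(x^a)=a^{2(\lambda-\rho)-n}\vp(a)f(x).
\end{equation}
The Taylor series of $f\in\cE$ at $\infty_P$ has the form $\sum_{n\ge0}f_n$ with $f_n\in R^n$. The group $M_U$ acts on $R^n$ independently of $\lambda$. The Lie algebra $\mathfrak n_V$ has positive $A$-weights, so it strictly raises $n$.

The next lemma plays the role of the Euler--Maclaurin formula.

\begin{lem}\label{euler}
For each $k$ there is a compactly supported complex measure $\mu$ on $H$ with the following properties, for all $\lambda$.
\begin{enumerate}
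\item For every $f\in\cE$, the section $\pi(\mu)f$ vanishes to order $k$ at $\infty_P$.
\item Let $\Phi$ be a continuous linear map from $\cE$ to a Fr\'echet space with $\Phi\pi(u)=\Phi$ for $u\in U$. Put $\Phi_H=\int_{U\backslash H}\Phi\pi(h)\,dh$. Then $\Phi=\Phi_H+\Phi\pi(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal J$ be the space of jets of order less than $k$ at $\infty_P$. Let $\varrho$ be the representation of $H$ on $\C\oplus\mathcal J$ obtained through the projection $H\to M_U$, acting trivially on $\C$. Let $\nu_1$ be Haar measure restricted to a relatively compact fundamental domain for $U\backslash H$.

Since $U$ has dense image in $M_U$, the sets $\varrho(U)$ and $\varrho(H)$ have the same linear span. So there is a finitely supported measure $\nu_0$ on $U$ with $\varrho(\nu_0)=\varrho(\nu_1)$. In particular $\nu_0$ has total mass $1$. Put $\beta=\nu_0-\nu_1$.

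On $\mathcal J$, the operator $\pi(h)-\varrho(h)$ strictly raises the degree $n$, and $\varrho(\beta)=0$. Hence $\pi(\beta)^l=0$ on $\mathcal J$ for $l=\dim\mathcal J+1$. On the other hand,
$$\Phi\pi(\beta)=\Phi-\Phi_H,\qquad\Phi_H\pi(\beta)=0,$$
the latter because $\Phi_H$ is $H$-invariant and $\beta$ has mass $0$. Therefore $\Phi\pi(\beta)^l=\Phi-\Phi_H$. Take $\mu=\beta^{*l}$.
\end{proof}

\subsubsection{}\label{Zn}
It follows that every $U$-invariant distribution $\phi\in\cE'$ supported at $\infty_P$ is $H$-invariant. Since $A$ normalizes $H$, these distributions form a graded space $\bigoplus_nZ^n(\lambda)$ with $Z^n(\lambda)\subset(R^n)^*$. Each $Z^n(\lambda)$ is the kernel of a matrix depending holomorphically on $\lambda$.

\subsubsection{}
Fix a smooth function $\zeta$ on $N$ which vanishes near $1$ and equals $1$ for $|x|\ge1$. Then $\zeta R^n\subset\cE$.

\begin{lem}\label{mellin}
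Let $f\in R^n$. The following integrals converge for $\Ree\lambda\ll0$ and continue meromorphically to $\C$, as smooth functions on the sets indicated:
\begin{enumerate}
\item $I^tf=\int_{|h|\ge t}\pi(h)f\,dh$ on the ball $\{|x|<t\}$;
\item $If$ on $N\setminus N_V$, and $I(\zeta f)$ on $N$.
\end{enumerate}
The last two are $H$-invariant and agree where $d>1$. Moreover $If(x^a)=a^{2(\lambda-\rho^U)-n}\vp(a)If(x)$.
\end{lem}

\begin{proof}
After averaging $f$ over $M_U$ we integrate over $N_V$. Use polar coordinates $v=\xi^a$ with $|\xi|=1$, in which $dv=a^{2(\rho-\rho^U)}d\xi\,da/a$. By \eqref{hom},
$$I^tf(x)=\int_t^\infty a^{2(\lambda-\rho^U)-n}\vp(a)\Psi(x^{1/a})\frac{da}a,\qquad\Psi(y)=\int_{|\xi|=1}\vp(\xi)f(\xi^{-1}y)\,d\xi .$$
The function $\Psi$ is smooth for $|y|<1$. Hence $\Psi(x^{1/a})$ is smooth in $x$ and in $1/a\in[0,1/t]$. Insert its Taylor expansion in $1/a$. Each term is integrated explicitly, and the remainder converges on a half-plane which grows with the order of the expansion. This proves 1.

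For 2, add the integral over $|h|\le t$, which is entire in $\lambda$, and take $t$ arbitrarily large. The factor $\zeta$ does not affect $I^tf$ on $\{|x|<t-1\}$. The remaining assertions are clear in the domain of convergence, and so hold everywhere.
\end{proof}

\subsection{The spaces $B_{U,k}$ and the push-down}

\subsubsection{}
We define bundles $R^n_U$ and generically surjective maps $I_n:R^n\to R^n_U$, using Lemma \ref{bundle}. For a cusp of smaller rank, $R^n_U$ is the image bundle of $I:R^n\to C^\infty(N\setminus N_V,W)$, and $I_n=I$. For a cusp of full rank, $R^n_U$ is the dual of the bundle with generic fibre $Z^n(\lambda)$, and $I_n$ is the transpose of the inclusion.

For full rank, $R_U=\bigoplus_nR^n_U$ is finite-dimensional. To see this, let $\lambda$ be generic and $\phi\in\bigoplus_nZ^n(\lambda)$. On $N$ the distribution $\phi\circ J_{-\lambda}$ is smooth and $N$-invariant, so it is determined there by its value at $1$, which lies in $W^*$. If this value is zero, both $\phi$ and $\phi\circ J_{-\lambda}$ are supported at $\infty_P$. Their $A$-weights then lie in the disjoint sets $\lambda-\rho+\Z$ and $-\lambda-\rho+\Z$, which forces $\phi=0$.

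\subsubsection{}
Define the scales
$$B_{U,k}=S_{U,k}\oplus\bigoplus_{n\le k}(1-\eta)R^n_U,\qquad \cE_{P,k}=S_{\{1\},k}\oplus\bigoplus_{n\le k}\zeta R^n .$$
The components of $b\in B_{U,k}$ in $R^n_U$ are its \emph{asymptotic terms} $b_n$. For smaller rank, $B_{U,k}$ is a space of functions on $N$. For full rank we treat $R^n_U$ as an abstract summand ``supported at the cusp'': multiplication by $\eta$ annihilates it, and multiplication by $1-\eta$ means the projection onto the sum of these summands.

By Lemma \ref{flat} and \eqref{sandwich}, $\cE$ is continuously and densely contained in $\cE_{P,k}$. For given $j$ and large $k$ we have $\cE_{P,k}\subset C^j$.

For $\Ree\lambda\ll0$ put $\pi^U_*f=\Sigma f$. In the case of full rank, add the components $I_nf_n$.

\begin{prop}\label{cusp}
The map $\pi^U_*$ continues to a meromorphic family from the scale $\cE_{P,k}$ to the scale $B_{U,k}$, and $(\pi^U_*f)_n=I_nf_n$. On $S_{\{1\},k}$ with $k$ large it is given by the convergent series $\Sigma$. In particular, its singularities are finite-dimensional.
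\end{prop}

\begin{proof}
Lemma \ref{sum} and \eqref{sandwich} deal with the summand $S_{\{1\},k}$. Let $f\in R^n$. For $\Ree\lambda\ll0$, Lemma \ref{euler} with $\Phi=\Sigma$ and Lemma \ref{mellin} give
$$\Sigma(\zeta f)=(1-\eta)If+\eta I(\zeta f)+\Sigma\pi(\mu)(\zeta f).$$
The first term, which is absent for full rank, is a meromorphic section of $(1-\eta)R^n_U$. The second is meromorphic and has compact support modulo $U$. By Lemma \ref{flat} we can choose $\mu$ so that $\pi(\mu)(\zeta f)\in S^r$ for all $\lambda\in O$, with $r$ as large as we wish. The third term is then holomorphic on $O$ with values in any prescribed $S_{U,k}$.
\end{proof}

By analytic continuation, $\pi^U_*\pi(u)=\pi^U_*$ on $\cE$ for all $u\in U$.

\subsection{Restriction}

\begin{lem}\label{key}
Let $\lambda$ be generic. If $f\in R^n$ and $I_nf=0$, then $\phi(f)=0$ for all $\phi\in Z^n(\lambda)$.
\end{lem}

\begin{proof}
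For full rank this holds by definition, so let the rank be smaller. By Lemma \ref{bundle}, $\ker I_n$ and $Z^n$ are generically spanned by meromorphic families of vectors. It therefore suffices to treat generic $\lambda$ with $\Ree\lambda>\rho+n/2$. For such $\lambda$, formula \eqref{hom} shows that $f$ extends by zero to a continuous section over $\partial X$.

Put $\delta=J_\lambda f$. It is smooth on $\bar N$ and has $A$-weight $\rho-\lambda+n$. Smooth $A$-eigensections of $V(\sigma_{-\lambda},\vp)$ over $\bar N$ have weights in $\rho+\lambda+\Z$, and $2\lambda\notin\Z$. Hence $\delta$ is supported at $0_P$.

Let $\nu$ be Haar measure restricted to $\{|h|\le1\}$, and let $Y$ be the open unit ball of $N$. Since $If=0$, the continuous function $\pi(\nu)f$ equals $-I^1f$ on the dense subset $Y\setminus N_V$ of $Y$. So it is smooth on $Y$, by Lemma \ref{mellin}. By pseudolocality, $\pi(\nu)\delta=J_\lambda\pi(\nu)f$ is smooth on $Y$ too. It is also supported in $N_V$, and therefore vanishes on $Y$.

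The distribution $p=\phi\circ J_{-\lambda}$ is $H$-invariant and smooth on $N$. Choose $\omega\in C_c^\infty(Y)$ with $\int\omega(h.x)\,d\nu(h)=1$ for $x$ near $1$. (Multiply a small bump function by a suitable function of its $H$-average.) Then
$$\phi(f)=\phi(J_{-\lambda}\delta)=\langle p,\delta\rangle=\langle\omega p,\pi(\nu)\delta\rangle=0.\qedhere$$
\end{proof}

\subsubsection{}
Choose meromorphic right inverses $q_n$ of the maps $I_n$. Given $k$, take $k'$ large, and for $b\in B_{U,k'}$ put
$$qb=\sum_{n\le k'}\zeta q_nb_n\in\cE,\qquad Q_Pb=qb+\chi^U(b-\pi^U_*qb).$$
The difference $b-\pi^U_*qb$ lies in $S_{U,k'}$. By Lemma \ref{sum}, $Q_P:B_{U,k'}\to\cE_{P,k}$ is a meromorphic family, and $\pi^U_*Q_Pb=b$.

\begin{prop}\label{rescusp}
Given $k_0$, let $k$ be large. For generic $\lambda$, every $U$-invariant $\phi\in\cE'_{P,k_0}$ satisfies $\phi\circ Q_P\circ\pi^U_*=\phi$ on $\cE$.
\end{prop}

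\begin{proof}
Choose $k_1$ so large that $\chi^U\Sigma$ maps $S_{\{1\},k_1}$ continuously to $S_{\{1\},k_0}$. Then
\begin{equation}\label{unfold}
\phi(f)=\phi(\chi^U\Sigma f)\qquad\text{for }f\in S_{\{1\},k_1}.
\end{equation}
This holds for compactly supported $f$ by invariance, and in general by density. Take $k\ge k_1$ so large that $\pi^U_*$ maps $\cE_{P,k}$ to $B_{U,k_1}$.

For $e\in\cE$ put $f=e-Q_P\pi^U_*e$. Then $\pi^U_*f=0$, so $I_nf_n=0$ for $n\le k_1$. Consider the finite-dimensional $U$-module $\bigoplus_{n\le k_1}R^n$, a quotient of $\cE$. By Lemma \ref{key} and \ref{Zn}, all invariant functionals on it annihilate the jet $\sum_{n\le k_1}f_n$. This jet is therefore the jet of a finite sum $\sum_j(\pi(u_j)-1)e_j$ with $u_j\in U$ and $e_j\in\cE$.

Subtracting this sum from $f$ changes neither $\phi(f)$ nor $\pi^U_*f$. We may thus assume that $f\in S_{\{1\},k_1}$ and $\Sigma f=0$. Now \eqref{unfold} gives $\phi(f)=0$.
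\end{proof}

\section{The general case}

\subsection{The space $B_\Gamma$ and convergence}\label{global}

\subsubsection{}
By (G2), a $U_P$-invariant function supported in $\{d\ge c_0+1\}$ can be regarded as a section over $\Gamma\backslash\Omega$, and $1-\eta_P$ as a function there. Let $S_{\Gamma,k}$ be the space of smooth sections $b$ over $\Gamma\backslash\Omega$ with $(1-\eta_P)b\in S_{U_P,k}$ for all $P$ of smaller rank. Compactly supported sections are dense in it. Put
$$B_{\Gamma,k}=S_{\Gamma,k}\oplus\bigoplus_{P\in\cP}\bigoplus_{n\le k}(1-\eta_P)R^n_{U_P},\qquad B_\Gamma(\sigma_\lambda,\vp)=\bigcap_kB_{\Gamma,k}.$$
For both kinds of cusps, multiplication by $1-\eta_P$ maps $B_{\Gamma,k}$ and $B_{U_P,k}$ into a common subspace of the two. Put $\chi_P=\chi^{U_P}\eta_P\in C_c^\infty(N)$. The $U_P$-translates of $\chi_P$ sum to $\eta_P$.

\begin{lem}\label{conv}
For $\Ree\lambda<-\delta_\Gamma-\delta_\vp$ the series \eqref{push} converge absolutely with all derivatives, and depend holomorphically on $\lambda$. For $\Ree\lambda\ll0$, $P\in\cP$ and $f\in\cE$ we have
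\begin{equation}\label{step}
\pi^\Gamma_*f=\pi^\Gamma_*(\chi_P\,\pi^{U_P}_*f)+(1-\eta_P)\,\pi^{U_P}_*f .
\end{equation}
\end{lem}

\begin{proof}
For the first series apply Lemma \ref{kak} to compact subsets of $\Omega$. For the second, choose the representatives $g$ so that the $N$-coordinates of the points $go$ are bounded. This is possible because the cusp has full rank. By (G3) these points do not accumulate at $\infty_P$, and Lemma \ref{kak} applies again.

We test \eqref{step} with a functional $\phi$ supported at one point $y$. Either $y\in\Omega$ and $\phi$ is an evaluation, or $y=\infty_{P'}$ with $P'$ of full rank and $\phi\in R^*_{U_{P'}}$. In both cases
$$\phi(\pi^\Gamma_*f)=\sum_{z\in\Gamma y}\phi_z(f),$$
where $\phi_{g^{-1}y}=\phi\circ\pi(g)$ is supported at $g^{-1}y$. By Lemma \ref{kak} the sums $\sum_u\|\chi_P\pi(u)f\|_j$ are finite, so we may rearrange:
$$\phi(\pi^\Gamma_*(\chi_P\Sigma f))=\sum_{u\in U_P}\sum_z\phi_z(\chi_P\pi(u)f)=\sum_{u\in U_P}\sum_z\phi_z((\chi_P\circ u)f)=\sum_{z\ne\infty_P}\phi_z(\eta_Pf).$$
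This differs from $\phi(\pi^\Gamma_*f)$ by the terms $\phi_z((1-\eta_P)f)$ with $z\in\Omega^P$, and by $\phi_{\infty_P}(f)$ if $\infty_P\in\Gamma y$. By (G2), $\Gamma y\cap\Omega^P$ is empty or a single $U_P$-orbit. So these terms add up to the value of $\phi$ on $(1-\eta_P)\pi^{U_P}_*f$.
\end{proof}

\subsection{The transfer operator}

\subsubsection{}
For each $x\in\Lambda$ we choose $g_x\in\Gamma$ and an open neighbourhood $V_x$ as follows.
\begin{itemize}
\item Let $x$ be conical. By (G1) and Lemma \ref{kak} we can arrange that $\|dg_x^{-1}\|\le\frac12$ on $g_xV_x$.
\item Let $x$ be parabolic. Choose $g_x$ with $g_xx=\infty_P$, $P\in\cP$, taking $g_x=1$ if $x=\infty_P$. By Lemma \ref{kak}, $\|dh^{-1}\|\le\frac12$ on $\supp\chi_P$ for all but finitely many $h\in U_Pg_x$. Take $V_x$ so small that $hV_x$ misses $\supp\chi_P$ for these exceptions.
\end{itemize}
We also require that $\overline{V_x}$ contain none of the points $\infty_P$, $P\in\cP$, except possibly $x$ itself.

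Finitely many sets $V_{x_i}$ cover $\Lambda$. Let $\kappa_0+\sum_i\kappa_i=1$ be a smooth partition of unity subordinate to $\Omega$ and these sets. Each $\infty_P$ is one of the $x_i$, and the corresponding $\kappa_i$ equals $1$ near it. Put $f^i=\pi(g_{x_i})(\kappa_if)$, and let $P_i$ and $U_i$ belong to the parabolic point $x_i$. Define
\begin{align*}
\cL f&=\sum_{x_i\ \mathrm{conical}}f^i+\sum_{x_i\ \mathrm{parabolic}}\chi_{P_i}\pi^{U_i}_*f^i,\\
\cM f&=\pi^\Gamma_*(\kappa_0f)+\sum_{x_i\ \mathrm{parabolic}}(1-\eta_{P_i})\pi^{U_i}_*f^i .
\end{align*}
The series $\pi^\Gamma_*(\kappa_0f)$ is locally finite and has compact support in $\Gamma\backslash\Omega$. By Proposition \ref{cusp}, the families $\cL:\cE\to\cE$ and $\cM:\cE\to B_\Gamma$ are meromorphic on $\C$ with finite-dimensional singularities. Since $\pi^\Gamma_*\pi(g)=\pi^\Gamma_*$, formula \eqref{step} gives
\begin{equation}\label{renewal}
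\pi^\Gamma_*=\cM+\pi^\Gamma_*\circ\cL\qquad\text{for }\Ree\lambda\ll0 .
\end{equation}

\begin{prop}\label{fred}
The family $1-\cL$ has a meromorphic inverse on $\cE$, with finite-dimensional singularities.
\end{prop}

\begin{proof}
Write out the sums over the groups $U_i$. For $\Ree\lambda\ll0$ we get $\cL=\sum_\nu\cL_\nu$ with $\cL_\nu=\omega_\nu\pi(h_\nu)$. Here the $\omega_\nu$ are non-zero smooth functions with values in $[0,1]$, and each element of $\Gamma$ occurs boundedly often among the $h_\nu$. Let $\theta_\nu$ be the supremum of $\|dh_\nu^{-1}\|$ on $\supp\omega_\nu$, and let $w_\nu(\lambda)$ be the norm of $\cL_\nu$ on $C^0$. By construction and Lemma \ref{kak},
\begin{equation}\label{weights}
\theta_\nu\le\min(\tfrac12,Ca_{h_\nu}^{-1}),\qquad w_\nu(\lambda)\le Ca_{h_\nu}^{\Ree\lambda-\rho}\|\vp(h_\nu)\| .
\end{equation}

\emph{Step 1: injectivity at one point.} Lowering $\lambda$ by $t>0$ multiplies $\pi(h)$ by $|\det dh^{-1}|^{t/2\rho}$. Hence $w_\nu(\lambda-t)\le2^{-t/2\rho}w_\nu(\lambda)$. So there is $\lambda_0\ll0$ with $\sum_\nu w_\nu(\lambda_0)<1$, and $1-\cL$ is injective on $C^0$ at $\lambda_0$. We may assume that $\lambda_0\in O$.

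\emph{Step 2: extension to $C^k$.} Let $k$ be large. Choose a projection $\Pi$ on $C^k$ onto a finite-dimensional space of smooth sections, whose kernel consists of the sections vanishing to order $k$ at all parabolic $x_i$. It is bounded with respect to $\|\cdot\|_{k-1}$. For $f\in\ker\Pi$, Lemma \ref{flat} gives
$$\|\chi_{P_i}\pi(u)f^i\|_k\le C\|\tau(u)\|\jb u^{2\Ree\lambda-2\rho-k}\|f\|_k .$$
So $\sum_\nu\cL_\nu(1-\Pi)$ converges in operator norm, uniformly on $O$. Thus $\cL$ extends to $C^k$ as the sum of the holomorphic family $T=\cL(1-\Pi)$ and the meromorphic finite-rank family $\cL\Pi$.

\emph{Step 3: the Fredholm property.} The chain rule gives
$$\|\cL_\nu f\|_k\le w_\nu\theta_\nu^k\|f\|_k+C_\nu\|f\|_{k-1}.$$
By \eqref{weights} and dominated convergence, $\sum_\nu w_\nu\theta_\nu^k\le\frac14$ on $O$ for large $k$. Split off a tail of the series for $T$ of norm at most $\frac14$, and apply the last inequality to the finitely many other terms. We obtain
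$$\|Tf\|_k\le\tfrac12\|f\|_k+C\|f\|_{k-1}.$$
Hence $\|f\|_k\le2\|(1-tT)f\|_k+2C\|f\|_{k-1}$ for $0\le t\le1$. The inclusion $C^k\subset C^{k-1}$ is compact, so $1-tT$ has finite-dimensional kernel and closed range. The index of such operators is locally constant \cite[IV.5]{Ka}. Therefore $1-T$ is Fredholm of index zero.

\emph{Step 4: inversion.} Let $p$ be a polynomial with $p(\lambda_0)\ne0$ which clears the poles of $\cL\Pi$ in $O$. The family $(1-\cL)(1-\Pi+p\Pi)$ is holomorphic and differs from $1-T$ by operators of finite rank. It is thus Fredholm of index zero, and by Step 1 it is invertible at $\lambda_0$. By the analytic Fredholm theorem \cite[App.~C]{DZ}, its inverse is meromorphic on $O$ with finite-dimensional singularities. The same follows for $(1-\cL)^{-1}$ on $C^k$.

As $k$ increases, these inverses and their Laurent coefficients are restrictions of one another. They therefore define the required family on $\cE=\bigcap_kC^k$. Finally, the disc $O$ was arbitrary.
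\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{renewal},
\begin{equation}\label{formula}
\pi^\Gamma_*=\cM\circ(1-\cL)^{-1}
\end{equation}
for $\Ree\lambda\ll0$. The right-hand side is a meromorphic family $\cE\to B_\Gamma$ on $\C$ with finite-dimensional singularities. By Lemma \ref{conv} it agrees with the series on the whole half-plane of convergence. It has no pole there, because the leading Laurent coefficient would have vanishing components \eqref{push}. The identity $\pi^\Gamma_*\pi(g)=\pi^\Gamma_*$ persists under continuation. Transposing gives the assertions on $\ext$.
\end{proof}

\subsection{Restriction}

\subsubsection{}
Let $\cE_k$ be the scale of sections which are smooth away from the points $\infty_P$, $P\in\cP$, and belong to $\cE_{P,k}$ near $\infty_P$. The functions $\kappa_i$ are constant near these points. So Proposition \ref{cusp} shows that $\cL$ and $\cM$ extend to meromorphic families from this scale to $\cE$ and to the scale $B_{\Gamma,k}$, respectively. By \eqref{renewal}, $\pi^\Gamma_*$ extends to a meromorphic family from the scale $\cE_k$ to the scale $B_{\Gamma,k}$.

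Choose $\chi^\Gamma\in C^\infty(\Omega)$ whose $\Gamma$-translates sum to $1$ and whose support is proper over $\Gamma\backslash\Omega$. Given $k_0$, choose the maps $Q_P$ as in Proposition \ref{rescusp}. For large $k'$ we obtain a meromorphic family
$$Q:B_{\Gamma,k'}\to\cE_{k_0},\qquad Qb=\chi^\Gamma\Big(b-\sum_P(1-\eta_P)b\Big)+\sum_PQ_P\big((1-\eta_P)b\big).$$

\begin{prop}\label{resglobal}
Let $\lambda$ be generic.
\begin{enumerate}
\item Every $\Gamma$-invariant $\phi\in\cE'_{k_0}$ satisfies $\phi\circ Q\circ\pi^\Gamma_*=\phi$ on $\cE$.
\item The subspace $\pi^\Gamma_*\cE$ is dense in every $B_{\Gamma,k}$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Put $\psi=\phi Q$ and $\psi_P=\phi Q_P$. For $b$ with compact support in $\Gamma\backslash\Omega$ put $\psi_0(b)=\phi(\chi^\Gamma b)$. By invariance $\psi_0\pi^\Gamma_*=\phi$ on $C_c^\infty(\Omega)$, and by Proposition \ref{rescusp} $\psi_P\pi^{U_P}_*=\phi$ on $\cE$.

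If $b$ has compact support in $U_P\backslash\Omega^P$, it is the push-down of $\chi^{U_P}b$ for both groups, so $\psi_0(b)=\psi_P(b)$. The formula for $Q$ now shows that $\psi=\psi_0$ on compactly supported sections, and that $\psi=\psi_P$ on $(1-\eta_P)B_{U_P,k'}$.

Consequently $\phi(\kappa_0f)=\psi(\pi^\Gamma_*(\kappa_0f))$. For all other $i$ we have $\phi(\kappa_if)=\phi(f^i)$. If $x_i$ is parabolic, with $P=P_i$ and $U=U_i$, then $\eta_P\pi^U_*f^i=\pi^U_*(\chi_P\pi^U_*f^i)$, and so
$$\phi(f^i)=\psi_P(\pi^U_*f^i)=\phi(\chi_P\pi^U_*f^i)+\psi\big((1-\eta_P)\pi^U_*f^i\big).$$
Summing over $i$ gives $\phi=\phi\cL+\psi\cM$. By \eqref{formula}, $\phi=\psi\pi^\Gamma_*$.

2. The range of $\pi^\Gamma_*$ contains all compactly supported sections, so its closure contains $S_{\Gamma,k}$. By \eqref{formula} it also contains the range of $\cM$. For $f$ supported near $\infty_P$ we have $\cM f=(1-\eta_P)\pi^{U_P}_*f$. Its asymptotic terms at $P$ are the $I_nf_n$, and finitely many of these can be prescribed arbitrarily.
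\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply the proposition to $\tilde\sigma_{-\lambda}$ and $\tilde\vp$. By part 2 the extension is injective. Distributions of order at most $j$ are continuous on $\cE_{k_0}$ for large $k_0$. By part 1 the transpose of $Q$ is a right inverse of $\ext$ on the invariant ones.
\end{proof}

\subsection{The scattering matrix}

\begin{lem}\label{Jscale}
The operator $J_\lambda$ is a meromorphic family from the scale $\cE_{P,k}(\lambda)$ to the scale $\cE_{P,k}(-\lambda)$.
\end{lem}

\begin{proof}
Multiply $J$ by a polynomial which clears its poles on $\overline O$. Since $J$ preserves smooth sections, it suffices by \eqref{sandwich} to consider $f\in S^r$ with $r$ large. Fix $j$. For large $r$, Lemma \ref{flat} and the continuity of $J$ on smooth sections show that $J:S^r\to C^j$ is bounded. Let $\Pi$ be a finite-rank projection onto smooth sections whose kernel consists of the sections vanishing to order $j$ at $\infty_P$. Put $e=(1-\Pi)Jf$. We claim that
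$$e(x)=O(\jb x^{c-j}),\qquad De(x)=O(\jb x^c)\quad\text{for all }D,$$
with $c$ depending only on $O$, and with constants bounded by seminorms of $f$.

Lemma \ref{flat} gives the first estimate, and the second for the smooth section $\Pi Jf$. The functional $f\mapsto(DJf)(1)$ is a distribution which is smooth away from $0_P$. It is therefore continuous on $S^c$ as soon as $S^c\subset C^0$. Left translation by $x\in N$ commutes with $DJ$ and increases the seminorms of $S^c$ at most by the factor $\jb x^c$. This proves the claim.

On unit balls we now use the interpolation inequality $\|e\|_{C^m}^2\le C\|e\|_{C^0}\|e\|_{C^{2m}}$. It gives $e\in S^{j/2-c}$. As $j$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We work with $\tilde\sigma$ and $\tilde\vp$, and write $J_\lambda$ for the transposed Knapp--Stein operator. Fix $k$. By Lemma \ref{Jscale} there is $k_0$ such that
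$$\pi^\Gamma_*J_\lambda:\cE_{k_0}(\lambda)\to B_{\Gamma,k}(-\lambda)$$
is meromorphic on $O$. Define the meromorphic family
$$s_\lambda=\pi^\Gamma_*J_\lambda Q:B_{\Gamma,k'}(\lambda)\to B_{\Gamma,k}(-\lambda).$$
For each $\psi\in B_{\Gamma,k}(-\lambda)'$ the functional $\psi\pi^\Gamma_*J_\lambda$ is $\Gamma$-invariant. So part 1 of Proposition \ref{resglobal} gives
$$s_\lambda\circ\pi^\Gamma_*=\pi^\Gamma_*\circ J_\lambda .$$
By part 2 this identity determines $s_\lambda$. The maps obtained for different $k$ and $O$ are therefore compatible, and form a meromorphic family of scales. Moreover $s_{-\lambda}s_\lambda\pi^\Gamma_*=\pi^\Gamma_*J_{-\lambda}J_\lambda=\pi^\Gamma_*$, so $s_{-\lambda}s_\lambda=\id$.

The transpose $S^\Gamma_\lambda$ of $s_\lambda$ is thus meromorphic. It satisfies $S^\Gamma_\lambda S^\Gamma_{-\lambda}=\id$ and $\ext\circ S^\Gamma_\lambda=J_\lambda\circ\ext$. Applying $\res$ to the last identity gives $S^\Gamma_\lambda=\res\circ J_\lambda\circ\ext$.
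\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} B. Apanasov and X. Xie, Discrete actions on nilpotent Lie groups and negatively curved spaces, \emph{Differential Geom. Appl.} 20 (2004), 11--29.

\bibitem{Au} L. Auslander, Bieberbach's theorem on space groups and discrete uniform subgroups of Lie groups II, \emph{Amer. J. Math.} 83 (1961), 276--280.

\bibitem{BL} J. Bernstein and E. Lapid, On the meromorphic continuation of Eisenstein series, \emph{J. Amer. Math. Soc.} 37 (2024), 187--234.

\bibitem{Bow} B. H. Bowditch, Geometrical finiteness with variable negative curvature, \emph{Duke Math. J.} 77 (1995), 229--274.

\bibitem{BO0} U. Bunke and M. Olbrich, The spectrum of Kleinian manifolds, \emph{J. Funct. Anal.} 172 (2000), 76--164.

\bibitem{BO} U. Bunke and M. Olbrich, Scattering theory for geometrically finite groups, arXiv:math/9904137.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Amer. Math. Soc., 2019.

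\bibitem{FP} K. Fedosova and A. Pohl, Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy, \emph{Selecta Math.} 26 (2020), Paper No. 9.

\bibitem{FHP} R. Froese, P. Hislop and P. Perry, The Laplace operator on hyperbolic three manifolds with cusps of non-maximal rank, \emph{Invent. Math.} 106 (1991), 295--333.

\bibitem{GM} C. Guillarmou and R. Mazzeo, Resolvent of the Laplacian on geometrically finite hyperbolic manifolds, \emph{Invent. Math.} 187 (2012), 99--144.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{KS} A. W. Knapp and E. M. Stein, Intertwining operators for semisimple groups, \emph{Ann. of Math.} 93 (1971), 489--578.

\bibitem{La} S. P. Lalley, Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits, \emph{Acta Math.} 163 (1989), 1--55.

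\bibitem{M} D. H. Mayer, On the thermodynamic formalism for the Gauss map, \emph{Comm. Math. Phys.} 130 (1990), 311--333.

\bibitem{R} D. Ruelle, The thermodynamic formalism for expanding maps, \emph{Comm. Math. Phys.} 125 (1989), 239--262.

\bibitem{S} D. Sullivan, Quasiconformal homeomorphisms and dynamics II, \emph{Acta Math.} 155 (1985), 243--260.

\end{thebibliography}

\end{document}
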